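# A Unique Trace for the Cosmological Observer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dressed algebra of a comoving observer in an inflationary FLRW universe was found by Kudler-Flam, Leutheusser and Satishchandran to have a center, so its trace and entropy depend on an arbitrary function of the inflaton zero mode. We remove this ambiguity at leading order in $G_N$. The initial value of the inflaton does not commute with the local field, and the area fluctuation it produces generates the slow roll of the background. With this commutator included, the dressed algebra is the hyperfinite Type II$_\infty$ factor, whatever the expansion history after inflation. Its unique trace weights the zero mode by $e^{\delta A/4G_N}$. Without the zero mode, the dressed algebra is a Type III$_1$ factor and has no trace. Both classifications persist when the observer's clock is removed. For product states of the fields and the clock, we also bound the difference between the von Neumann and generalized entropies from both sides.

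***Introduction.—*** An observer in an accelerating universe has access only to a causal diamond $\mathscr D$. Kudler-Flam, Leutheusser and Satishchandran (KLS) [1] constructed a dressed algebra for $\mathscr D$ in FLRW spacetimes that begin with inflation, extending the de Sitter construction of [2]. Their algebra is Type II$_\infty$, with a center generated by the zero mode of the inflaton.

The center is an obstacle to deriving the entropy. A trace can be multiplied by any positive central element, which adds an arbitrary function of the zero mode to the entropy. KLS chose the function that reproduces the horizon area, and expected that higher orders of perturbation theory would remove the center and confirm this choice. A factor has been obtained for an inflaton that rolls forever in exact global de Sitter space [3,4]. As we will see, that construction does not yield a trace in FLRW.

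In this Letter we show that the expectation of KLS is realized without going to higher order. We determine the algebra that the bulk inflaton generates in $\mathscr D$. It is larger than the horizon algebra used in [1], because it contains the field itself as well as its derivatives. After dressing it becomes a factor, and the entropy is fixed up to a single additive constant. Technical proofs are in the appendices, where earlier work is also discussed in more detail.

***Background and assumptions.—*** We work in the model of [1] as $G_N\to0$, in units where the early Hubble rate is $H_0=1$. The metric is
$$ds^2=a(\eta)^2(-d\eta^2+d\mathbf x^2),\qquad \eta<0,$$
with $a$ smooth and $|\eta|a\to1$ as $\eta\to-\infty$. Future infinity is at $\eta=0$, so the observer at $\mathbf x=0$ has $\mathscr D=\{r<-\eta\}$. The past horizon has area $4\pi$ and affine coordinate $U=\eta+r$. Its half $U<0$ bounds $\mathscr D$.

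At early times the potential has constant slope $V'\neq0$, and the background rolls with velocity
$$\nu=\dot{\bar\phi}=-V'/3 .\tag{1}$$
The rescaled perturbation $\chi=a\,\delta\phi$ obeys
$$\partial_\eta^2\chi-\nabla^2\chi+\Big(w-\frac2{\eta^2}\Big)\chi=0,\qquad w=a^2V''(\bar\phi)-\frac{\partial_\eta^2a}{a}+\frac2{\eta^2}.\tag{2}$$
We assume that $w$ is smooth and that
$$\int_{-\infty}^{-1}|\eta\,w(\eta)|\log(2+|\eta|)\,d\eta<\infty .\tag{3}$$
For example, an early de Sitter phase with a linear potential has $w=O(|\eta|^{-3})$. Nothing further is assumed about later times.

Let $y_k(\eta)$ be the mode function asymptotic in the past to $y^0_k=e^{-ik\eta}(1+ik\eta)/|\eta|$. The zero mode is $\delta\phi_0=y_0/a$, which tends to $1$ in the past.

***The field algebra and the initial value of the inflaton.—*** The one-particle space $\mathfrak h$ consists of functions $j(k,\mathbf n)$, with $k>0$ and $\mathbf n\in S^2$, and has inner product and symplectic form
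$$\langle j,j'\rangle=\frac1{16\pi^3}\int\frac{dk}{k}\,d\Omega\;\bar j\,j',\qquad \sigma=2\,\mathrm{Im}\langle\cdot,\cdot\rangle .$$
For a real test function $f$, the smeared field $\int d^4x\,f\chi$ is labeled by
$$j_f(k,\mathbf n)=\int d^4x\;f\,\bar y_k(\eta)\,e^{ik\mathbf n\cdot\mathbf x},$$
and $[\chi(j),\chi(j')]=i\sigma(j,j')$. As $k\to0$, $j_f$ tends to the real constant $c(j_f)=\int d^4x\,fy_0$. When $c\ne0$ the norm of $j_f$ diverges, although $\sigma$ remains finite.

A real function $\rho(U,\mathbf n)$ on the horizon has the label $j_\rho=\int dU\,e^{ikU}\rho$. Fix an angle-independent $\rho_*\in C_c^\infty(-\infty,0)$ with unit integral, and call its label $j_*$. On the Hilbert space of [1],
$$\mathscr H=\int^\oplus dp\,\mathscr F_p\cong L^2(\mathbb R,dp)\otimes\mathscr F(\mathfrak h),$$
the field acts as
$$\chi(j)=c(j)\,i\partial_p+\sigma(j_*,v)\,p+\varphi(v),\qquad v=j-c(j)j_*\in\mathfrak h,\tag{4}$$
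where $\varphi$ is the Fock field. Write $W(j)=e^{i\chi(j)}$. The observer's field algebra is
$$\mathcal M=\{W(j_f):\ \mathrm{supp}f\subset\mathscr D\}''.$$

Two commuting flows will be needed. The *shift* $\theta_s=\mathrm{Ad}\,e^{isp}$ adds $s\,\delta\phi_0$ to the field. The *boost* $b_t$ moves horizon data by $U\to e^{-t}U$, so that $b_tW(j)=W(D_tj)$ with $D_tj(k)=j(e^{-t}k)$.

Let $\mathcal N$ be the horizon algebra of [1], generated by the derivative $\Pi=\partial_U\Phi$ of the horizon field $\Phi$ on $U<0$. It is the hyperfinite Type III$_1$ factor, and its Bunch–Davies state $\omega_0$ has modular group $b_{-2\pi s}$ [5].

**Proposition 1.** *The algebra $\mathcal M$ is the crossed product $\mathcal N\rtimes_\gamma\mathbb R$, where $\gamma_c=\mathrm{Ad}\,W(cj_*)$. The shift is the dual action, so $\mathcal N$ is the shift-invariant part of $\mathcal M$. The weight $\omega_{\mathcal M}$ dual to $\omega_0$ has modular group $b_{-2\pi s}$.*

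We next identify the value of the inflaton at the beginning of inflation. Let $\delta\phi_T$ be a smooth radial average of $\delta\phi$ over the Hubble ball $r<T$ at time $\eta=-T$.

**Proposition 2.** *For every bulk test function $f$,*
$$\lim_{T\to\infty}[\delta\phi_T,\chi(j_f)]=[q,\chi(j_f)],\qquad q:=-\frac{p}{4\pi}.$$

Both propositions are proved in Appendix B. We take this $q$ as the initial value of the inflaton. It is boost invariant and commutes with $\mathcal N$, but it does not commute with the field:
$$[q,\delta\phi(x)]=\frac{i}{4\pi}\,\delta\phi_0(x).\tag{5}$$
The right side is the constant tail of the massless de Sitter Green function [6]. The relation $q=-p/4\pi$ is also a Gauss law. The shift charge equals $4\pi[\Phi(+\infty)-\Phi(-\infty)]$, and bulk operators leave the field at spatial infinity, $U=+\infty$, unchanged.

In [1] the zero mode is instead represented by $i\partial_p$. By (4), that operator is the smeared field $\chi(j_*)$, which depends on $\rho_*$ and is not boost invariant.

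***Charges and the constraint.—*** The initial value shifts the cosmological constant by $8\pi G_NV'q$. Since $A=12\pi/\Lambda$, the area changes by
$$\frac{\delta A}{4G_N}=-\frac{8\pi^2V'}{3}\,q=:2\pi\tilde q .\tag{6}$$
This is the first-order charge of [1], up to the sign convention for $q$. The observer carries energy $\varepsilon$ and a clock reading $\tau$, with $[\tau,\varepsilon]=i$. The projector $P_+$ imposes $\varepsilon\geq m$.

We adopt the horizon charges of [1]. Adding their first- and second-order parts gives
$$Q_-=8\pi G_N(\tilde q-\varepsilon),\qquad Q_+=Q_--8\pi G_N F,\tag{7}$$
where the flux $F$ generates $b_t$ and commutes with $p$. Observables in $\mathscr D$ must commute with the spacelike separated charge $Q_+$, and hence with
$$\varepsilon+H_\xi,\qquad H_\xi:=F-\tilde q .$$
Both parts of $Q_+$ are of order $G_N$, and we impose their sum. Requiring commutation with each part separately would, by (5), exclude even the local average of the inflaton.

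There is an independent check. Equations (1) and (6), together with $q=-p/4\pi$, give
$$\tilde q=-\nu p,\qquad \alpha_t:=\mathrm{Ad}\,e^{itH_\xi}=b_t\,\theta_{\nu t}.\tag{8}$$
The area fluctuation therefore shifts the field at exactly the slow-roll rate. So $H_\xi$ translates the whole early-time field $\bar\phi+\delta\phi$, which $F$ alone does not do.

***The dressed algebra, its trace and its entropy.—*** Let $\widetilde{\mathcal M}$ be generated by $\mathcal M$ and $\tilde q$, and let $\pi(x)=e^{-iH_\xi\tau}xe^{iH_\xi\tau}$. The dressed algebras with and without the zero mode are
$$\mathscr A=P_+\{\pi(\mathcal M),\tilde q,\varepsilon\}''P_+,\qquad \mathscr A_0=P_+\{\pi(\mathcal M),\varepsilon\}''P_+ .$$
For an observer with no clock, the corresponding algebras are the fixed-point algebras $\widetilde{\mathcal M}^\alpha$ and $\mathcal M^\alpha$.

**Theorem 1.** *Assume (3) and $V'\neq0$.*

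1. *$\mathscr A$ is the hyperfinite Type II$_\infty$ factor. Its trace is therefore unique up to a constant.*
2. *The shift-invariant subalgebra of $\mathscr A$ is the KLS algebra. Let $\mathrm{Tr}_{\rm KLS}$ be the trace chosen on it in [1], with weight $e^{2\pi(\tilde q-\varepsilon)}$. Then*
$$\mathrm{Tr}\,x=\mathrm{Tr}_{\rm KLS}\Big(\int\frac{ds}{2\pi}\,\theta_s(x)\Big),\qquad x\geq0 .\tag{9}$$
*If $e^{2\pi\tilde q}$ is replaced by any function of $\tilde q$ not proportional to it, the right side is not a trace.*
3. *$\mathscr A_0$ is a Type III$_1$ factor.*
4. *$\widetilde{\mathcal M}^\alpha$ is a Type II$_\infty$ factor, and $\mathcal M^\alpha$ is a Type III$_1$ factor.*

The proof uses three standard facts [7].

- (a) Dual weights are invariant under the dual action, and their modular groups extend the original ones. If the original weight is invariant under the action, the modular group fixes the adjoined unitaries.
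- (b) Takesaki duality: $(\mathcal N\rtimes_\gamma\mathbb R)\rtimes_\theta\mathbb R\cong\mathcal N\otimes B(L^2(\mathbb R))$. The new unitaries are mapped to multiplication by $e^{isp}$.
- (c) The crossed product of an algebra by a modular group, called its core, is semifinite. The core is a factor exactly when the algebra is a Type III$_1$ factor, and it is then Type II$_\infty$. Cores and corners of hyperfinite algebras are hyperfinite.

*Proof.* By Proposition 1 and (b),
$$\widetilde{\mathcal M}\cong\mathcal M\rtimes_\theta\mathbb R\cong\mathcal N\otimes B(L^2(\mathbb R)).$$
This is the hyperfinite Type III$_1$ factor. Let $\omega_{\rm BD}$ be the weight on it dual to $\omega_{\mathcal M}$. By (a), its modular group is $b_{-2\pi s}$, extended so as to fix $p$. Hence $\tilde q$ is affiliated with its centralizer, and
$$\omega:=\omega_{\rm BD}(e^{2\pi\tilde q}\,\cdot\,)$$
has modular group $\theta_{-2\pi\nu s}\,b_{-2\pi s}=\alpha_{-2\pi s}$.

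Before the projection $P_+$, the dressed algebra is $\widehat{\mathscr A}=\widetilde{\mathcal M}\rtimes_\alpha\mathbb R$. It is therefore the core of $\widetilde{\mathcal M}$, and by (c) it is the hyperfinite Type II$_\infty$ factor. Let $E_\varepsilon$ denote integration over all translations of $\varepsilon$. The trace is
$$\mathrm{Tr}=(\omega\circ E_\varepsilon)(e^{-2\pi\varepsilon}\,\cdot\,).\tag{10}$$
Since $\omega(1)=\infty$, we have $\mathrm{Tr}\,P_+=\infty$. The corner $\mathscr A=P_+\widehat{\mathscr A}P_+$ is thus also Type II$_\infty$, which proves part 1.

For part 2, note that $\alpha$ acts on $\mathcal N$ as $b$. The shift-invariant part of $\widehat{\mathscr A}$ is therefore $(\mathcal N\rtimes_b\mathbb R)\otimes L^\infty(\mathbb R_p)$, whose $P_+$ corner is the KLS algebra. The weight $\omega_{\rm BD}$ is obtained from $\omega_0$ by two commuting averages, one over $\theta$ and one over translations of $p$ that fix $\mathcal M$. Performing the $\theta$ average first gives, with a choice of overall normalization,
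$$\omega_{\rm BD}=\Big(\omega_0\otimes\int dp\Big)\circ\int\frac{ds}{2\pi}\,\theta_s .\tag{11}$$
Inserting (11) in (10) gives (9). Another weight function would produce $\mathrm{Tr}(u(\tilde q)\,\cdot\,)$ for some function $u$. This is a trace only if $u(\tilde q)$ is central, which means that $u$ is constant.

For part 3, let $\widehat{\mathscr A}_0=\mathcal M\rtimes_\alpha\mathbb R$. The weight $\omega_{\mathcal M}$ is invariant under $b$ and $\theta$, and hence under $\alpha$. By (a), the core of $\widehat{\mathscr A}_0$ is the crossed product of $\mathcal M$ by the $\mathbb R^2$ action
$$(s,t)\mapsto\alpha_sb_t=\alpha_{s+t}\,\theta_{-\nu t}.$$
Because $\nu\ne0$, an invertible linear change of parameters turns this into the action of $\theta\times\alpha$. Thus
$$\mathrm{core}(\widehat{\mathscr A}_0)\cong(\mathcal M\rtimes_\theta\mathbb R)\rtimes_\alpha\mathbb R=\widehat{\mathscr A}.\tag{12}$$
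The right side is a factor, so by (c) $\widehat{\mathscr A}_0$ is a Type III$_1$ factor. So is its corner $\mathscr A_0$. Part 4 is proved in Appendix C. ∎

The entropy is now unambiguous. Consider a unit vector $\Psi=\psi\otimes f$, where $\psi\in\mathscr H$ and the clock wavefunction $f(\varepsilon)$ is supported in $\varepsilon\ge m$. Let $Y_0=-\log\Delta_{\omega_{\rm BD}|\psi}$ be the relative modular Hamiltonian on $\widetilde{\mathcal M}$. Its mean in $\psi$ is the relative entropy $S_{\rm rel}(\psi|\omega_{\rm BD})$. It commutes with $\tilde q$, and we set $Y=Y_0-2\pi\tilde q$. As in [1], define
$$S_{\rm gen}=2\pi\langle\tilde q-\varepsilon\rangle-S_{\rm rel}(\psi|\omega_{\rm BD})+S_f,\qquad S_f=-\int|f|^2\log|f|^2\,d\varepsilon.$$
The first term is $\langle Q_-\rangle/4G_N$. The usual formal rearrangement [8] expresses $S_{\rm gen}$ as the area of the edge of $\mathscr D$ over $4G_N$ plus the entropy of the fields and the clock.

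**Theorem 2.** *Suppose that $\varepsilon$, $\tilde q$ and $Y_0$ have finite first absolute moments in $\Psi$, and that the clock reading has finite variance $\Delta\tau^2$. Then the density matrix $\rho_\Psi$ on $\mathscr A$ has finite von Neumann entropy, and*
$$0\le S_{\rm vN}(\rho_\Psi)-S_{\rm gen}\le2\,(\Delta\tau\;d_\psi)^{2/3},\qquad d_\psi=\frac{\langle|Y-\langle Y\rangle|\rangle}{2\pi}.\tag{13}$$

The proof is in Appendix D and does not assume that $f$ is slowly varying. For any fixed field state satisfying the hypotheses, the two entropies agree as the clock becomes sharp.

***Discussion.—*** The zero mode was the source of the ambiguity in [1]. Here it is the reason that a trace exists: by (12), adjoining it to the Type III$_1$ algebra $\widehat{\mathscr A}_0$ produces the core of that algebra. It also follows that $\tilde q$ is not affiliated with $\mathcal M$. The averages $\delta\phi_T$ perform a random walk as $T\to\infty$, and only their commutators converge. Like the ADM mass of a black hole, $\tilde q$ has to be included as an asymptotic charge.

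Gravitons and other decoupled fields can be added. Suppose their algebra is a hyperfinite factor with a faithful normal state whose modular flow is the boost. We tensor it onto $\mathcal N$, with $\gamma$ acting trivially on it, and the proofs are unchanged.

Our results rest on the linearized field equation (2) and on the charges (7), which we take from [1]. We have not treated higher orders in $G_N$, inflaton self-interactions, or the angle-dependent constraints of [9].

## Appendix A: Relation to existing literature

- **KLS [1].** The model, the Hilbert space, the charges and the expression $S_{\rm gen}$ are theirs. We add the undifferentiated field, identify the initial value through Proposition 2, and dress to the total charge. Their algebra is recovered as the shift-invariant subalgebra.
- **Chen and Penington [3]; Speranza [4].** Reference [3] obtains a clock-free Type II$_\infty$ factor in global de Sitter space, with a trace that scales as $e^{\delta A/4G_N}$ under shifts. Reference [4] explains this with integrable weights and exhibits the algebra as a crossed product. In their representation the full field is regular across the horizon, and time translation is a modular flow. In FLRW the background $\bar\phi\propto t$ diverges on the past horizon. Theorem 1 shows that no weight on $\mathcal M$ then has $\alpha$ as its modular flow, and that the analogue $\mathcal M^\alpha$ of their algebra is Type III$_1$. The time-averaging idea in Appendix C is theirs.
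- **Kudler-Flam, Prabhu and Satishchandran [10].** They showed in exact de Sitter space that the shift charge is the horizon memory, that it does not commute with the local field, and that its conjugate is not unique. What we add is its identification with the first-order area, and the consequences for the dressed algebra.
- **Seo [11]** argued for a Type II$_\infty$ algebra in quasi-de Sitter space from the growing fluctuations of the inflaton.
- **Dappiaggi, Moretti and Pinamonti [12]** embedded bulk algebras of asymptotically de Sitter FLRW spacetimes in horizon algebras. Proposition 1 determines the weak closure for $\mathscr D$, including its infrared part. The link between boosts and modular flow in charged sectors is due to Longo [13].
- **Entropy.** The exact density matrix used below is from [14]. Earlier estimates of the corrections to the semiclassical entropy, with a normalizable reference state, are in [15].

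## Appendix B: The algebra of the causal diamond

Constants $C$ may depend on the test functions and on a fixed upper limit $\eta_0<0$ for $\eta$. They do not depend on $k$ or $T$.

### Mode estimates

We use the Volterra method for Jost solutions [16]. Set $B_k=|y_k^0|=(k^2+\eta^{-2})^{1/2}$ and $z=k|\eta|$. Then
$$|\eta|\,y^0_k=(\cos z+z\sin z)+i(\sin z-z\cos z),$$
from which
$$|\mathrm{Im}\,y_k^0|\le Ck^3/B_k^2,\qquad|\partial_\eta\mathrm{Im}\,y^0_k|\le Ck^3/B_k,\qquad|\partial_\eta y_k^0|\le CB_k^2 .$$
For $\eta'\le\eta$ we have $B_k(\eta')\le B_k(\eta)$. The Green function $G_k(\eta,\eta')=k^{-3}\,\mathrm{Im}[\bar y^0_k(\eta)y^0_k(\eta')]$ therefore satisfies
$$|G_k|\le C\frac{B_k(\eta)}{B_k(\eta')^2},\qquad|\partial_\eta G_k|\le C\frac{B_k(\eta)^2}{B_k(\eta')^2}.$$

The ratio $u_k=y_k/y_k^0$ solves
$$u_k(\eta)=1-\int_{-\infty}^\eta L_k(\eta,\eta')\,w(\eta')u_k(\eta')\,d\eta',\qquad L_k=G_k\frac{y_k^0(\eta')}{y_k^0(\eta)} .$$
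The bound on $G_k$ gives $|L_k|\le C|\eta'|$. Taylor expansion for $k|\eta'|\le1$ then gives $|L_k-L_0|\le C|\eta'|\min(1,k^2\eta'^2)$, with $L_0$ real. Let $\epsilon(\eta)=\int_{-\infty}^\eta|\eta'w|\,d\eta'$. Gronwall's inequality yields
$$|y_k-y_k^0|\le C\epsilon B_k,\qquad|\partial_\eta(y_k-y_k^0)|\le C\epsilon B_k^2,\tag{B1}$$
$$|u_k-u_0|\le C\int_{-\infty}^\eta|\eta'w|\min(1,k^2\eta'^2)\,d\eta'.\tag{B2}$$

Let $\mathcal S$ be the space of bounded labels $j$ that decrease rapidly at large $k$ and satisfy
$$\int_0^1\sup_{\mathbf n}|j-c(j)|\,\frac{dk}k<\infty$$
for some real constant $c(j)$. On $\mathcal S$ the integral defining $\sigma$ converges absolutely, and $j-c(j)j_*\in\mathfrak h$. By (B1), (B2) and (3), every $j_f$ lies in $\mathcal S$. This justifies (4).

### The initial value

For horizon labels in $\mathcal S$, the Dirichlet integral gives
$$\sigma(j_\rho,j_{\rho'})=\frac1{16\pi^2}\int d\Omega\,dU\,dU'\,\rho(U,\mathbf n)\,\rho'(U',\mathbf n)\,\mathrm{sgn}(U'-U).\tag{B3}$$
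Let $\rho$ be smooth, compactly supported and angle-independent, with unit integral. For every $j\in\mathcal S$,
$$\lim_{t\to-\infty}\sigma(D_tj_\rho,j)=\pm\frac{c(j)}{4\pi}.\tag{B4}$$
The upper sign holds if $\rho$ is supported in $U<0$, and the lower sign if it is supported in $U>0$. For $j=j_*$ this follows from (B3). For $c(j)=0$ it follows by dominated convergence, since $j\in L^1(dk/k)$ and $D_tj_\rho\to0$ pointwise and boundedly.

*Proof of Proposition 2.* Let the averaging function be $T^{-3}\zeta(\mathbf x/T)$, where $\zeta$ is smooth, radial, supported in the open unit ball, and has unit integral. The label of $\delta\phi_T$ is
$$\frac{\bar u_k(-T)}{T\,a(-T)}\,D_{-\log T}\,j_\zeta,\qquad j_\zeta(k)=\hat\zeta(k)e^{-ik}(1+ik).$$
Here $j_\zeta$ is the label of a smooth function of unit integral supported in $-2<U<0$.

By (B2), replacing $\bar u_k$ by $u_0$ changes this label in $L^1(dk/k)$ by at most
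$$C\int_{-\infty}^{-T}|\eta w|\big(1+\log(|\eta|/T)\big)\,d\eta,$$
which tends to zero by (3). Also $u_0(-T)/(Ta(-T))\to1$. Equation (B4) now shows that the commutator tends to $ic(j_f)/4\pi$. By (4), this equals $[q,\chi(j_f)]$. ∎

### From the bulk to the horizon

Let $K\subset\mathfrak h$ be the closed real span of the labels $j_{\partial_Ug}$, with $g$ smooth and compactly supported in $U<0$. Define $K'$ in the same way for $U>0$. These spaces are each other's symplectic complements, and $\mathcal N$ is the Weyl algebra of $K$ [5].

It suffices to use functions $g(U)Y_\ell(\mathbf n)$, where $Y_\ell$ is a real spherical harmonic and $g$ is the second derivative of a test function on the same half-line. Indeed, the norm $\int k|\hat g|^2dk$ is dilation invariant. The moments $\int g$ and $\int Ug$ can therefore be removed by subtracting terms $L^{-1}g_0(U/L)$ and $L^{-2}g_1(U/L)$, whose norms vanish as $L\to\infty$.

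For such a $g$ and large $T$, consider the bulk observable
$$O_T=\int d^3x\,\frac{Y_\ell(\hat{\mathbf x})}{r}\big[g(r-T)\,\partial_\eta\chi-g'(r-T)\,\chi\big]_{\eta=-T}.$$
In terms of the Riccati–Bessel function $S_\ell$, its label is
$$j_T=\frac{4\pi i^\ell Y_\ell(\mathbf n)}{k}\int dr\,S_\ell(kr)\big[g(r-T)\,\partial_\eta\bar y_k-g'(r-T)\,\bar y_k\big]_{\eta=-T}.$$

Fix $k$ and let $T\to\infty$. By (B1), $\bar y_k\simeq ike^{-ikT}$ and $\partial_\eta\bar y_k\simeq-k^2e^{-ikT}$. In addition,
$$i^\ell S_\ell(kr)\simeq\frac{e^{ikr}-(-1)^\ell e^{-ikr}}{2i}.$$
The contribution of $e^{-ikr}$ cancels after integration by parts. The remaining term gives
$$j_T\to j_\rho,\qquad\rho=-4\pi\,g'\,Y_\ell .\tag{B5}$$

This convergence is dominated. For $k\le1$, integrate by parts twice in the first term of $j_T$ and three times in the second. The derivatives of $S_\ell$ are bounded, so (B1) gives $|j_T|\le Ck$. For $k\ge1$, the Bessel equation allows us to replace a test function by $k^{-2}(-\partial_r^2+\ell(\ell+1)/r^2)$ acting on it. Iterating gives $|j_T|\le C_nk^{-n}$ for every $n$. Hence $c(j_T)=0$, and (B5) holds both in $\mathfrak h$ and in $L^1(dk/k)$.

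We draw two conclusions.

(i) If $g$ is supported in $U<0$, then $O_T$ is localized in $\mathscr D$. By the time-slice property, $j_T=j_f$ for some $f$ supported in $\mathscr D$. So every element of $K$ is a limit of such labels with $c=0$.

(ii) Suppose $g$ is supported in $U>0$, and fix $f$ supported in $\mathscr D$. For large $T$, the causal past of $\mathrm{supp}f$ meets $\eta=-T$ within $r<T$, while $O_T$ is localized in $r>T$. Thus $\sigma(j_f,j_T)=0$, and in the limit $\sigma(j_f,j_\rho)=0$. By (B3), $\sigma(j_*,j_\rho)=0$ as well. Therefore $j_f-c(j_f)j_*\in K$.

### Proof of Proposition 1

Let $j_R$ be the label of a smooth, compactly supported, angle-independent profile of unit integral in $U>0$. For $v\in K\cap\mathcal S$ we have $\sigma(j_R,v)=\sigma(D_tj_R,v)$, because $j_R-D_tj_R\in K'$. This quantity vanishes by (B4). Hence
$$\sigma(j_*,v)=\sigma(e,v),\qquad e=j_*-j_R\in\mathfrak h .$$
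Equation (4) then gives
$$W(v)=e^{ip\,\sigma(e,v)}\otimes e^{i\varphi(v)},\qquad W(cj_*)=e^{-c\partial_p}\otimes1 .\tag{B6}$$

The first expression extends strongly continuously to all $v\in K$. By (i) and (ii), and because $c(j_f)\ne0$ for some $f$ supported in $\mathscr D$, the operators (B6) generate exactly $\mathcal M$. They form the regular representation of $\mathcal N\rtimes_\gamma\mathbb R$, where $\gamma_c=\mathrm{Ad}\,e^{ic\varphi(e)}$ is a normal automorphism of $\mathcal N$. The dual action is $\theta$.

It remains to identify the modular group $\sigma_s$ of $\omega_{\mathcal M}$. Put $t=-2\pi s$. On $\mathcal N$ we have $\sigma_s=b_t$. Since $D_tj_*-j_*\in K$, the unitary
$$z(c)=W(cD_tj_*)^*\,\sigma_s\big(W(cj_*)\big)$$
lies in $\mathcal M$. It is shift invariant, because $\sigma_s$ commutes with $\theta$, so it lies in $\mathcal N$. It also commutes with $\mathcal N$, because $W(cD_tj_*)$ and $\sigma_s(W(cj_*))$ induce the same automorphism of $\mathcal N$.

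As $\mathcal N$ is a factor, $z(c)$ is a scalar, and it is then a continuous character of $c$. The reflection $W(j)\mapsto W(-j)$ preserves $\omega_{\mathcal M}$ and so commutes with $\sigma_s$. This gives $z(c)=z(-c)$, and hence $z=1$. Therefore $\sigma_s=b_{-2\pi s}$ on all of $\mathcal M$. ∎

## Appendix C: Removing the clock

A flow $\alpha$ on an algebra $\mathcal P$ is *integrable* if the elements $y$ for which $\int\alpha_t(y^*y)\,dt$ is bounded are weakly dense. For an integrable flow on an algebra with separable predual, $\mathcal P^\alpha\otimes B(\ell^2)$ is isomorphic to a corner of $(\mathcal P\rtimes_\alpha\mathbb R)\otimes B(\ell^2)$ [17]. We show that $\alpha$ is integrable on both $\mathcal M$ and $\widetilde{\mathcal M}$.

Take $x=\exp(-\chi(j_*)^2)\in\mathcal M$, and set $v_t=D_tj_*-j_*$. Then $\alpha_t(x)=\exp(-X_t^2)$, where
$$X_t=i\partial_p+\sigma(j_*,v_t)\,p+\varphi(v_t)+\nu t .$$
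By (B3), $\sigma(j_*,v_t)$ is bounded in $t$. The function $j_*$ differs from the indicator function of $k<1$ by an element of $\mathfrak h$, so $\|v_t\|^2\le C(1+|t|)$.

Consider the product of a Gaussian wavefunction in $p$ with a coherent Fock vector. In this state $X_t$ is Gaussian, with variance $O(1+|t|)$ and mean $\nu t+O(1+|t|^{1/2})$. Since $\nu\neq0$, the expectation of $\alpha_t(x)$ decays exponentially in $|t|$.

Such vectors span a dense subspace. Hence $\int\alpha_t(x)\,dt$ is a densely defined positive operator affiliated with $\mathcal M^\alpha$. Let $e_n$ be its spectral projection for $[0,n]$. Each $x^{1/2}e_n$ has a bounded time average in the above sense, and $x^{1/2}e_n\to x^{1/2}$ strongly. The elements with bounded average form a left ideal. Its weak closure contains the injective operator $x^{1/2}$ and is therefore the whole algebra. The same argument applies in $\widetilde{\mathcal M}$.

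It follows that $\mathcal M^\alpha$ is a Type III$_1$ factor and that $\widetilde{\mathcal M}^\alpha$ is a Type II factor. The latter contains the former, so it is not finite. This proves part 4 of Theorem 1. ∎

## Appendix D: Entropy bounds

Define $h$ by $\mathrm{Tr}(h\,\cdot\,)=\psi\circ E_\varepsilon$. This is the Haagerup density of $\psi$ [18], and the corresponding density of $\omega$ is $e^{2\pi\varepsilon}$. On the support of $h$, put $\Theta=(2\pi)^{-1}\log h$. We use the standard identities [7,18]
$$\mathrm{Tr}\,u(\Theta)=\int u(E)\,e^{-2\pi E}dE,\qquad e^{2\pi it\varepsilon}h^{-it}=(D\omega:D\psi)_t .$$
The density matrix of $\Psi$ is [14]
$$\rho_\Psi=\xi\xi^*,\qquad\xi=f(\varepsilon)h^{1/2}.$$
This follows from the identity $\psi\big(E_\varepsilon(\bar f x f)\big)=\langle\Psi|x|\Psi\rangle$. Write $\mu=|f|^2$. Since $\Delta\tau<\infty$, the density $\mu$ is bounded and absolutely continuous, and $\int\mu'^2/4\mu\le\Delta\tau^2$.

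Left multiplication by $\varepsilon$ and right multiplication by $\Theta$ commute on $L^2(\widehat{\mathscr A},\mathrm{Tr})$. They therefore have a joint distribution in the unit vector $\xi$, and we write $\mathbb E$ for its expectation. For bounded $u$, cyclicity of the trace gives
$$\mathbb E\big[u(\varepsilon)e^{2\pi it(\varepsilon-\Theta)}\big]=\mathrm{Tr}\big[h\,(\mu u)(\varepsilon)\,(D\omega:D\psi)_t\big]=\Big(\int\mu u\Big)\langle e^{-itY}\rangle_\psi .$$
Thus $\varepsilon$ has density $\mu$, and $\Theta-\varepsilon$ is independent of $\varepsilon$ and distributed as $Y/2\pi$. In particular,
$$S_{\rm gen}=-\mathbb E[\log\mu(\varepsilon)+2\pi\Theta].\tag{D1}$$

We will use the decomposition $-t\log t=\phi_1(t)-\phi_2(t)$, where
$$\phi_1(t)=t\log(1+1/t),\qquad\phi_2(t)=t\log(1+t).$$
Both functions are nonnegative and increasing. The first is concave and the second is convex.

### Upper bound

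Let $\mu_1$ be the probability density of $\Theta$. It is bounded and has a finite first moment, so its differential entropy $S(\mu_1)$ converges absolutely.

The operators $\xi\xi^*$ and $\xi^*\xi$ have the same nonzero spectral distribution. The trace-preserving conditional expectation onto functions of $\Theta$ sends $\xi^*\xi$ to $\mu_1(\Theta)e^{2\pi\Theta}$. Apply Jensen's trace inequality to $\phi_1$ and $\phi_2$. It shows that $\mathrm{Tr}\,\phi_1(\rho_\Psi)<\infty$ and that
$$S_{\rm vN}(\rho_\Psi)\le S(\mu_1)-2\pi\mathbb E\Theta=S_{\rm gen}+S(\mu_1)-S_f .\tag{D2}$$

Put $Z=(Y-\langle Y\rangle)/2\pi$, and let $D$ denote classical relative entropy. The difference $S(\mu_1)-S_f$ is the mutual information between $Z$ and $\varepsilon+Z$. It is therefore at most $\mathbb E\,D(\mu(\cdot-Z)\|\lambda)$ for any probability density $\lambda$.

Choose $\lambda=\mu*(e^{-|x|/s}/2s)$ with $s>0$. Then $\lambda-s^2\lambda''=\mu$, and $\kappa=\lambda'/\lambda$ satisfies $|\kappa|\le1/s$. The bound on $\kappa$ gives
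$$D(\mu(\cdot-Z)\|\lambda)\le|Z|/s+D(\mu\|\lambda).$$
Using $\log x\le x-1$ and integrating by parts,
$$D(\mu\|\lambda)\le-s^2\!\int\mu\frac{\lambda''}{\lambda}=s^2\!\int(\mu'\kappa-\mu\kappa^2)\le s^2\!\int\frac{\mu'^2}{4\mu}\le s^2\Delta\tau^2 .$$
Hence $S(\mu_1)-S_f\le d_\psi/s+s^2\Delta\tau^2$. Taking $s^3=d_\psi/\Delta\tau^2$, or $s\to0$ if $d_\psi=0$, gives the upper bound in (13).

### Lower bound

Let $h_N=\min(h,N)$ and $\rho_N=fh_N\bar f$. Kosaki's form of the Araki–Lieb–Thirring inequality [19] states that, for positive operators $x,y$ in a semifinite algebra and $n\ge1$,
$$\mathrm{Tr}\,(y^{1/2}xy^{1/2})^n\le\mathrm{Tr}\,y^{n/2}x^ny^{n/2}.$$
With $x=h_N$ and $y=\mu(\varepsilon)$, it gives
$$\mathrm{Tr}\,\rho_N^n\le\mathbb E\big[\mu(\varepsilon)^{n-1}\min(e^{2\pi\Theta},N)^n\,e^{-2\pi\Theta}\big],$$
with equality at $n=1$.

The quantities raised to the power $n$ are bounded. We may therefore take right derivatives at $n=1$ by monotone convergence:
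$$\mathrm{Tr}\,\rho_N\log\rho_N\le\mathbb E\Big[\min(1,Ne^{-2\pi\Theta})\big(\log\mu(\varepsilon)+\min(2\pi\Theta,\log N)\big)\Big].$$

Now let $N\to\infty$. By dominated convergence and (D1), the right side tends to $-S_{\rm gen}$. On the left, $\rho_N$ increases to $\rho_\Psi$, so $\mathrm{Tr}\,\phi_i(\rho_N)$ increases to $\mathrm{Tr}\,\phi_i(\rho_\Psi)$ for $i=1,2$ [20]. Since $\mathrm{Tr}\,\phi_1(\rho_\Psi)$ is finite, the left side tends to $-S_{\rm vN}(\rho_\Psi)$. Thus $S_{\rm vN}(\rho_\Psi)\ge S_{\rm gen}$, which completes the proof of Theorem 2. ∎

### An example

Take $\psi=g(p)\otimes\Omega$, where $\Omega$ is the Fock vacuum and $\langle p^2\rangle<\infty$. By (11), the distribution of $Y_0$ is the $|g|^2$-mixture of the corresponding distributions for $\omega_0$ relative to the charged states $\omega_0\circ\gamma_p$. Longo's formula for these states [13] gives
$$S_{\rm rel}=\frac{\langle p^2\rangle}{2}\int|U|\,\rho_*(U)^2\,dU .$$
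Each charged state is normalized, so $\langle e^{-Y_0}\rangle\le1$ and hence $\langle|Y_0|\rangle\le S_{\rm rel}+2$. The hypotheses of Theorem 2 on $\psi$ are therefore satisfied, and
$$S_{\rm gen}=-2\pi\nu\langle p\rangle-\frac{\langle p^2\rangle}{2}\int|U|\rho_*^2\,dU-2\pi\langle\varepsilon\rangle+S_f .$$
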